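\documentclass[a4paper, twoside]{amsart}
\usepackage{amsthm, amsmath, amssymb, mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dv}{div}

\title[Media with a double light cone in every dimension]
{Non-dissipative electromagnetic media with a double light cone in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

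\begin{document}

\begin{abstract}
We consider the pre-metric Maxwell equations on a manifold of arbitrary dimension $n\ge4$, and determine pointwise all real skewon-free media whose complex Fresnel surface consists of two distinct light cones. For $n=4$ this is a theorem of Dahl. In general there are three explicit classes. The first is built from anticommuting bivectors, the second from a splitting of spacetime, and the third, which requires $n\ge17$, from the curvature of the Cayley plane. We assume neither invertibility nor positivity of the medium, and nothing about the number of polarisations on each cone. We also show that a single light cone forces the medium to be a multiple of a Hodge operator plus an axion term.
\end{abstract}

\maketitle

In pre-metric electrodynamics on an $n$-manifold, the medium is a linear map $\kappa$ from $2$-forms to $(n-2)$-forms. Its wave covectors are the zeros of the \emph{Fresnel polynomial} $\cG$, which has degree $2(n-2)$. In vacuum, $\cG$ is a power of a Lorentzian quadratic form, and all $n-2$ polarisations travel on one light cone. The simplest kind of birefringence occurs when two cones share the polarisations:
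\begin{equation}\label{eq:double}
\cG=C\,q^ap^b,\qquad C\ne0,\quad a,b\ge1,\quad a+b=n-2,
\end{equation}
where $q$ and $p$ are non-proportional Lorentzian quadratic forms. We ask which media behave in this way.

The earlier answers concern $n=4$. Favaro and Bergamin \cite{FB} found the skewon-free media with one light cone. Dahl \cite{D1} showed that an invertible skewon-free medium with two light cones has one of three normal forms, and in \cite{D2} he combined these into one tensorial formula. That formula describes a subclass of the decomposable media of Lindell, Bergamin and Favaro \cite{LBF}. Dahl's proofs use computer algebra and the normal forms for area metrics in \cite{SWW}. These normal forms come from the Jordan decomposition of $\kappa$, which makes sense only when $n=4$. We know of no earlier classification for any $n\ge5$.

The main result of this paper is Theorem \ref{thm:main}, which lists all skewon-free media satisfying \eqref{eq:double} for every $n\ge4$. For $n=4$ it gives Dahl's formula. The natural extension of that formula is only the first of three classes: a second class is needed for $n=6$, and a third for $n\ge17$. Theorem \ref{thm:single} treats a single cone in every dimension.

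The proof runs as follows. A light cone contains no plane, and this forces the inverse of the principal symbol to have simple poles. From this we derive a quadratic relation between two algebraic curvature tensors (Proposition \ref{prop:reduce}). Lorentz signature reduces the relation to a Euclidean problem, namely to find the Osserman curvature tensors with two eigenvalues. Nikolayevsky \cite{N1} solved that problem in dimensions other than $16$. We also need dimension $16$, so Section \ref{sec:oss} contains a proof for all dimensions. No computer algebra is used.

As in \cite{D1}, the result is pointwise and the coefficients are real. At the end we show that the skewon-free assumption cannot be dropped.

\section{Maxwell's equations}

\subsection{Maxwell's equations on an $n$-manifold}
Let $N$ be a manifold of dimension $n\ge4$. The field equations are
\[
dF=0,\qquad dG=j,\qquad G=\kappa(F),
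\]
where $\kappa\colon\Omega^2(N)\to\Omega^{n-2}(N)$ is real and pointwise linear. Fix a point of $N$, let $V$ be the cotangent space there, and choose a volume element. Then $\kappa(F)\wedge F'=\chi(F,F')\,\mathrm{vol}$ defines a bilinear form $\chi$ on $\Lambda^2V$. The medium is \emph{skewon-free} if $\chi$ is symmetric. It is an \emph{axion term} if $\kappa(F)=\vartheta\wedge F$ for an $(n-4)$-form $\vartheta$. For $n=4$ these are the usual notions \cite{HO}.

By a \emph{Lorentz metric} we mean an inner product on $V$ of signature $(-+\cdots+)$ or $(+-\cdots-)$. Throughout, $g$ and $h$ are non-proportional Lorentz metrics, and
\[
\ip uv=g(u,v),\qquad h(u,v)=\ip{Hu}v,\qquad q=\ip\xi\xi,\qquad p=\ip{H\xi}\xi .
\]
We use $g$ to identify bilinear forms with operators, and write $(u\otimes v)w=\ip vwu$.

\subsection{Representing $\kappa$ as a Jacobi form}
A \emph{Jacobi form} is a homogeneous quadratic map $\xi\mapsto J_\xi$ from $V$ to the symmetric bilinear forms on $V$ such that $J_\xi(\xi,\cdot)=0$. We often omit the subscript $\xi$. A skewon-free medium has the Jacobi form
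\begin{equation}\label{eq:J}
J_\xi(u,v)=\chi(\xi\wedge u,\xi\wedge v).
\end{equation}
This vanishes exactly when $\chi$ is totally antisymmetric. So $J$ determines $\kappa$ up to an axion term.

Every Jacobi form arises from a symmetric $\chi$. Indeed, $\psi(\xi,\eta)=J_\xi(\eta,\eta)$ has bidegree $(2,2)$ and is invariant under $\eta\mapsto\eta+t\xi$. It is therefore an $SL_2$-invariant of the pair $(\xi,\eta)$, that is, a quadratic form in $\xi\wedge\eta$. In particular,
\begin{gather}
\psi(\xi,\eta)=\psi(\eta,\xi),\qquad d\psi=2J_\eta(\xi,d\xi)+2J_\xi(\eta,d\eta),\label{eq:dpsi}\\
(\partial_uJ)(v,w)+(\partial_vJ)(w,u)+(\partial_wJ)(u,v)=0.\label{eq:killing}
\end{gather}

Up to a constant, the Hodge operator $\ast_g$ has the Jacobi form $J_g=q-\xi\otimes\xi$. For a non-degenerate subspace $W$ with orthogonal projection $P_W$, we put
\[
J_W=\ip{P_W\xi}\xi P_W-P_W\xi\otimes P_W\xi .
\]
The next two lemmas hold in any signature.

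\begin{lemma}\label{lem:res}
Suppose $A,B,C$ are commuting self-adjoint operators and $Z$ is a Jacobi form with $Z_\eta A\eta=\ip{B\eta}\eta C\eta-\ip{C\eta}\eta B\eta$ for all $\eta$. If $\xi=(A-\lambda)\eta$ for a scalar $\lambda$, then
\[
Z_\xi\eta=\ip{C\eta}\xi B\eta-\ip{B\eta}\xi C\eta .
\]
\end{lemma}

\begin{proof}
The hypothesis also holds for $A-\lambda$, so take $\lambda=0$. By \eqref{eq:dpsi}, half the gradient of
\[
Z_\eta(A\eta,A\eta)=\ip{B\eta}\eta\ip{CA\eta}\eta-\ip{C\eta}\eta\ip{BA\eta}\eta
\]
is $Z_{A\eta}\eta+AZ_\eta A\eta$. Differentiate the right side and subtract $AZ_\eta A\eta$.
\end{proof}

\begin{lemma}\label{lem:sep}
Suppose $A$ is self-adjoint and $Z$ is a Jacobi form with $Z_\xi A\xi=0$ for all $\xi$. Then $Z_\xi f\xi=0$ and $Z_{f\xi}=fZ_\xi f$ for every $f\in\C[A]$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:res} gives $Z_\xi(A-\lambda)^{-1}\xi=0$, and the first claim follows. Let $\chi$ and $\psi$ belong to $Z$. Differentiating $\chi(\xi\wedge f\xi,\xi\wedge\eta)=0$ with respect to $\xi$ in the direction $\eta$ gives $\chi(\xi\wedge f\eta-f\xi\wedge\eta,\xi\wedge\eta)=0$. Hence $\psi(e^{tf}\xi,e^{-tf}\eta)$ does not depend on $t$. This proves the second claim for exponentials, and these are dense in $\C[A]$.
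\end{proof}

\subsection{Fresnel surface}
Since $J_\xi\xi=0$, the adjugate of the matrix of $J_\xi$ has entries $\cG(\xi)\xi_i\xi_j$ for a polynomial $\cG$ of degree $2(n-2)$. For $n=4$ this is a constant multiple of the Tamm--Rubilar quartic \cite{I}. The \emph{Fresnel surface} $\cF$ is the real zero set of $\cG$. Thus $\xi\ne0$ lies in $\cF$ exactly when $J_\xi u=0$ for some $u$ with $\xi\wedge u\ne0$, that is, when $\xi$ carries a plane wave.

\begin{definition}\label{def:double}
The medium has a \emph{double light cone} if the complex zero set of $\cG$ is the union of the complex null cones of $g$ and $h$. Equivalently, \eqref{eq:double} holds.
\end{definition}

In \cite{D1} only real zeros are used. The next proposition compares the two definitions. Recall that $\cG$ is \emph{hyperbolic} if, for some $\tau$ with $\cG(\tau)\ne0$, all the polynomials $t\mapsto\cG(\xi+t\tau)$, $\xi\in V$, have only real roots.

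\begin{proposition}
Suppose $\cF$ is the union of the real null cones of $g$ and $h$. If $n=4$, or if $\cG$ is hyperbolic, then \eqref{eq:double} holds.
\end{proposition}

\begin{proof}
A real light cone is Zariski dense in the complex one, so $qp$ divides $\cG\ne0$. This suffices for $n=4$. In the hyperbolic case, any other irreducible factor would have, on a generic line parallel to $\tau$, a real zero that is not a zero of $qp$.
\end{proof}

\begin{example}
Let $n=5$, write $\xi=(\xi_0,k)\in\R\oplus\R^4$, and let $I_1,I_2$ be anticommuting orthogonal complex structures on $\R^4$. For $J=J_g+I_1k\otimes I_1k-2I_2k\otimes I_2k$, the Fresnel polynomial is a multiple of $(|k|^2-\xi_0^2)(2|k|^2-\xi_0^2)(|k|^2+\xi_0^2)$. There are two real cones, but the third polarisation does not propagate. Definition \ref{def:double} excludes such media.
\end{example}

We now invert $J$. The first step uses the absence of planes in a double light cone, as in \cite{D1}, together with an argument modelled on the duality principle of Raki\'c \cite{R}.

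\begin{proposition}\label{prop:K}
Suppose $\cG=Cq^ap^b$ with $C\ne0$, $a\ge1$ and $b\ge0$. Put $P=qp$ if $b\ge1$, and $P=q$ if $b=0$. There is a homogeneous polynomial $K$ of degree $\deg P-2$, with values in the symmetric maps $V^*\to V$, such that
\begin{equation}\label{eq:K}
J_\xi(K_\xi\phi,\cdot)=P\phi\qquad\text{whenever }\phi(\xi)=0 .
\end{equation}
For every such $K$ there is a polynomial $\alpha$ with $K_\xi(g\xi)\equiv\alpha\xi$ modulo $q$.
\end{proposition}

\begin{proof}
Consider the inverse of the form that $J_\xi$ induces on $V/\R\xi$. Suppose it has a pole of order at least two along $q=0$. The Smith normal form over the local ring of $\R[\xi]$ at $(q)$ then gives a polynomial vector $u(\xi)$ with $J_\xi u\equiv0$ modulo $q^2$ and $\xi\wedge u\not\equiv0$ modulo $q$. The differential of $\psi(\xi,u(\xi))$ vanishes on $q=0$. So by \eqref{eq:dpsi}, both $J_\xi u$ and $J_u\xi$ vanish there.

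Choose a real null $\xi$ with $\xi\wedge u\ne0$. Then $\chi(\xi\wedge u,\zeta\wedge\cdot)=0$ for all $\zeta\in\spn\{\xi,u\}$, so this plane lies in $\cF$. Hence $q$ or $p$ vanishes on a real plane, which is impossible. The poles along $q=0$, and likewise along $p=0$, are therefore simple.

Let $Q$ be the bundle with fibre $V/\xi$ on $\mathbb P^{n-1}$, and let $k=\deg P-2$. We have shown that $PJ^{-1}$ is a regular section of $S^2Q(k)$. It lifts to the required $K$, because
\[
0\to V\otimes\mathcal O(k-1)\to S^2V\otimes\mathcal O(k)\to S^2Q(k)\to0
\]
is exact and $H^1(\mathbb P^{n-1},\mathcal O(k-1))=0$.

For the last claim, let $\phi=\Phi(\xi,\cdot)$ with $\Phi$ a constant skew form, and put $u=K_\xi\phi$. Then $\psi(\xi,u)=P\,\phi(u)$. Differentiate this in the direction $u$ at a complex point $\xi\ne0$ where $q=0$ and $P/q\neq0$. By \eqref{eq:dpsi} the left side gives zero. Thus $K(g\xi,\phi)K(\phi,\phi)=0$ for all $\phi$ in the annihilator of $\xi$. One of the two factors vanishes identically on this annihilator. Since the annihilator contains $g\xi$, the first factor vanishes in either case. So $K(g\xi)$ is parallel to $\xi$ on the cone $q=0$. The ratio is regular away from the origin, and it is a polynomial because the cone is normal.
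\end{proof}

\begin{theorem}\label{thm:single}
If $\kappa$ is skewon-free and $\cG=Cq^{n-2}$ with $C\neq0$, then $\kappa$ is a multiple of $\ast_g$ plus an axion term.
\end{theorem}

\begin{proof}
In Proposition \ref{prop:K}, $K$ is constant, and hence a multiple of $g^{-1}$. By \eqref{eq:K}, $J$ is a multiple of $J_g$.
\end{proof}

\begin{proposition}\label{prop:reduce}
Suppose a skewon-free medium has a double light cone. After multiplying $J$ by a non-zero constant and possibly exchanging $g$ and $h$, there are Jacobi forms $X\ne0$ and $Y$ such that $J=J_g+X$, $X_\xi H\xi=Y_\xi H\xi=0$, and
\begin{equation}\label{eq:key}
XfY=\ip{Hf\xi}\xi X-\ip{f\xi}\xi Y,\qquad f\in\C[H].
\end{equation}
\end{proposition}

\begin{proof}
\textbf{An operator $L$.}
Identify $V^*$ with $V$ by $g$. Proposition \ref{prop:K} gives $K\xi=\alpha_1\xi+qB\xi$ with $B$ linear. Subtracting $\xi\otimes B\xi+B\xi\otimes\xi$ from $K$ preserves \eqref{eq:K}. So we may assume that
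\begin{equation}\label{eq:JK}
K\xi=\alpha\xi,\qquad JK=pJ_g .
\end{equation}
Then $Y=\alpha-K$ is a Jacobi form. The last claim of Proposition \ref{prop:K}, applied to $h$, gives $KH\xi=\beta\xi+pL\xi$ with $L$ linear. Pairing with $\xi$ shows that $p$ divides $\beta$, so we can absorb $\beta$ into $L$. Thus
\begin{equation}\label{eq:L}
KH\xi=pL\xi,\qquad \alpha=\ip{L\xi}\xi,\qquad J_\xi L\xi=qH\xi-p\xi .
\end{equation}
For generic $\xi$ the kernel of $J_\xi$ is $\R\xi$. So the last equation determines $L$ up to adding a scalar, and $L$ is not scalar.

\textbf{$L$ is self-adjoint and commutes with $H$.}
Write $\dv K=\sum_i(\partial_{e_i}K)e^i$ for dual bases $e_i,e^i$. Contracting \eqref{eq:killing} with $K$ (compare the treatment of Killing tensors in \cite{AMN}) gives
\[
\ip{J\dv K-\dv(JK)}w=\tfrac12\tr(K\partial_wJ)=\tfrac12pq\,\partial_w\log|q^{a+1}p^b| .
\]
For the second equality, note that $\ip{(\partial_wJ)\xi}\xi=0$, and that on $\xi^\perp$ we have $K=pqJ^{-1}$ and $\det J=\mathrm{const}\cdot q\cG$. Since $\dv(pJ_g)=2(qH\xi-p\xi)+(1-n)p\xi$, it follows that
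\[
J\dv K=(b+2)(qH\xi-p\xi).
\]
Hence $\dv K=(b+2)L\xi+c\xi$ for a constant $c$. By \eqref{eq:killing}, $\dv K$ is the gradient of $\alpha+\frac12\tr Y$. So $L$ is self-adjoint for $g$. The last equation in \eqref{eq:L} reads $J_\xi(L\xi,\cdot)=q\,h\xi-p\,g\xi$, so exchanging $g$ and $h$ replaces $L$ by $-L$, up to a scalar. Thus $L$ is also self-adjoint for $h$, and $LH=HL$.

\textbf{$H$ is a polynomial in $L$.}
By Lemma \ref{lem:res},
\begin{equation}\label{eq:resJ}
J_\xi\eta=\ip{H\eta}\xi\eta-\ip\eta\xi H\eta,\qquad \eta=(L-\lambda)^{-1}\xi .
\end{equation}
Call $\xi$ generic if, at each eigenvalue of $L$, the function $\lambda\mapsto\ip\eta\xi$ has a pole of the same order as $(L-\lambda)^{-1}$. This is an open dense condition, because the leading coefficients of the resolvent are self-adjoint. For generic $\xi$, both $\rho(\lambda)=\ip{H\eta}\xi/\ip\eta\xi$ and $\rho\eta-H\eta=J_\xi\eta/\ip\eta\xi$ are holomorphic at the eigenvalues. Summing residues gives $H\xi=\rho(L)\xi\in\C[L]\xi$.

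Fix a generic $\xi_0$ and $f_0\in\C[L]$ with $(H-f_0)\xi_0=0$. For $\xi$ near $\xi_0$, write $(H-f_0)\xi=f\xi$ with $f\in\C[L]$. Then $\ip{f\xi}{f'\xi_0}=0$ for all $f'\in\C[L]$. At $\xi=\xi_0$ this pairing of $f$ and $f'$ is non-degenerate: its radical is an ideal, and by genericity it contains no minimal ideal of $\C[L]$. The pairing stays non-degenerate near $\xi_0$. So $f=0$, and $H=f_0$.

\textbf{$L$ lies in $\spn\{1,H\}$ or in $\spn\{1,H^{-1}\}$.}
Let $\mathscr R$ be the ring generated by the quadratic forms $\ip{f\xi}\xi$ with $f\in\R[L]$. The forms that belong to a basis of $\R[L]$ have independent gradients at a generic point. So $\mathscr R$ is a polynomial ring, in which $q,p,\alpha$ and $p'=\ip{H^{-1}\xi}\xi$ have degree one. Expanding \eqref{eq:resJ} at $\lambda=\infty$ shows that $\ip{Jf\xi}{f'\xi}\in\mathscr R$ for all $f,f'\in\R[L]$.

By \eqref{eq:L}, $Y_\xi H\xi=\alpha H\xi-pL\xi$. Lemma \ref{lem:res} therefore gives $Y_\xi H^{-1}\xi=qLH^{-1}\xi-\ip{LH^{-1}\xi}\xi\xi$. Apply $JK=pJ_g$ to $H^{-1}\xi$ and pair with $H\xi$. This gives
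\[
\alpha\ip{JH^{-1}\xi}{H\xi}-q\ip{JLH^{-1}\xi}{H\xi}=p(q^2-pp').
\]
In the polynomial ring $\mathscr R/(q)$, the elements $\alpha,p,p'$ are non-zero and linear, and $\alpha$ divides $p^2p'$. Hence $\alpha$ is proportional to $p$ or to $p'$ modulo $q$, as claimed.

\textbf{Conclusion.}
Exchanging $g$ and $h$ replaces $H$ by $H^{-1}$. So we may assume $L=cH+c'$, where $c\ne0$. Replace $K$ by $K-c'\xi\otimes\xi$, and then $(J,K)$ by $(cJ,K/c)$. Now $L=H$ and $\alpha=p$. Put $X=J-J_g$ and $Y=p-K$. Then $X\ne0$ because $b\ge1$. Equations \eqref{eq:JK} and \eqref{eq:L} say that $XH\xi=YH\xi=0$ and $XY=pX-qY$. Substitute $f\xi$ for $\xi$ in the last equation, with $f\in\C[H]$ invertible. By Lemma \ref{lem:sep} we obtain \eqref{eq:key} for $f^2$, and such squares span $\C[H]$.
\end{proof}

\section{Osserman projectors}\label{sec:oss}

Let $W$ be a Euclidean space of dimension $d$. An \emph{Osserman projector} is a Jacobi form $\Pi$ on $W$ with $\Pi_z^2=|z|^2\Pi_z$. Its rank $m$ is the same for all $z\neq0$. Its \emph{complement} $J_W-\Pi$ is an Osserman projector of rank $d-1-m$. There are two standard examples \cite{GSV,N2}.
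\begin{itemize}
\item A \emph{Clifford projector} is $\Pi_z=\sum_{i=1}^mI_iz\otimes I_iz$, where $m\ge0$ and the $I_i$ are anticommuting orthogonal complex structures.
\item A \emph{Cayley projector} is $\Pi_z=|z|^2-\sum_{i=0}^8\Gamma_iz\otimes\Gamma_iz$, where $d=16$ and the $\Gamma_i$ are anticommuting symmetric involutions. It has rank $7$.
\end{itemize}
In the second example, $\Pi_zz=0$ is the identity $\sum_i\ip{\Gamma_iz}z^2=|z|^4$ for the octonionic Hopf map. We also use the standard facts that the $\Gamma_i$ generate $\operatorname{End}\R^{16}$ and that $\Gamma_0\cdots\Gamma_8=\pm1$.

We need two results from topology.
\begin{enumerate}
\item[(T1)] If $TS^{d-1}$ has a subbundle of rank $m\le(d-1)/2$, then $m\le\rho(d)-1$. Here $\rho(d)=8i+2^j$ when $d$ is an odd multiple of $2^{4i+j}$ and $0\le j\le3$. See \cite[\S27]{St} and \cite{A}, or \cite[Section 2]{N2}.
\item[(T2)] There is no bilinear map $\mu\colon\R^7\times\R^9\to\R^{10}$ with $|\mu(e,f)|=|e||f|$. This follows from the Hopf--Stiefel theorem \cite[Chapter 12]{Sh}, since $\binom{10}2$ is odd.
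\end{enumerate}
The plan of factorising $\Pi_z=T_zT_z^t$ with $T_z$ linear in $z$ is due to Nikolayevsky \cite{N1,N2}. We first construct a rational $T_z$, and then study its poles.

\begin{proposition}\label{prop:oss}
Suppose $\Pi$ is an Osserman projector of rank $m\le(d-1)/2$ that is not Clifford. Then $d=16$, $m=7$, and there are linear operators $S_0,\dots,S_8$ with
\begin{equation}\label{eq:S}
|z|^2-\Pi_z=\sum_{i=0}^8S_iz\otimes S_iz,\qquad \ip{S_iz}{S_jz}=\delta_{ij}|z|^2 .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{A rational factorisation.}
Fix a unit vector $x$. Put $E=\im\Pi_x$, $F=\ker\Pi_x$ and $k=\dim F=d-m>m$. For $z=\lambda x+y$ with $y\perp x$, write $\Pi_z=\lambda^2\Pi_x+\lambda B(y)+\Pi_y$. We compare powers of $\lambda$ in $\Pi_z^2=|z|^2\Pi_z$. The terms with $\lambda^3$ and $\lambda^2$ show that, on $E\oplus F$,
\begin{equation}\label{eq:blocks}
B(y)=\begin{pmatrix}0&M^t\\M&0\end{pmatrix},\qquad
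\Pi_y=\begin{pmatrix}|y|^2-M^tM&C^t\\C&MM^t\end{pmatrix},
\end{equation}
where $M$ is linear and $C$ is quadratic in $y$. The lower right blocks of the other two terms give
\begin{equation}\label{eq:MC}
MC^t+CM^t=0,\qquad CC^t=M(|y|^2-M^tM)M^t .
\end{equation}

For $e\in E$, define $\nu_e\colon x^\perp\to F$ by $\nu_ey=M(y)e$. If $|e|=1$, then \eqref{eq:dpsi} and \eqref{eq:blocks} give $|\nu_ey|^2=|y|^2-\ip{\Pi_ey}y$. Also $\ip{\Pi_ex}x=1$, so $\ker\Pi_e\subset x^\perp$. Thus $\nu_e^t\nu_e$ is an orthogonal projection of rank $k$, and $\nu_e\nu_e^t=1$. By polarisation,
\begin{equation}\label{eq:nu}
\nu_e\nu_{e'}^t+\nu_{e'}\nu_e^t=2\ip e{e'} .
\end{equation}
Extend this bilinearly to complex vectors. Then $\nu_e$ has rank $k$ if $\ip ee\ne0$. Taking $e'=\bar e$ shows that it has rank at least $k/2$ for every $e\ne0$.

Let $\mathscr I$ be the variety of complex pairs $(y,[e])$ with $y\perp x$ and $\nu_ey=0$. Its real points form a set of dimension $(m-1)+(d-1-k)<d-1$. So $M(y)$ is injective for generic $y$. The first equation in \eqref{eq:MC} then gives $\im C\subset\im M$. Hence $C=-M\omega$ for a rational function $\omega(y)\in\operatorname{End}E$ that is homogeneous of degree one. By \eqref{eq:MC},
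\[
\omega^t=-\omega,\qquad \omega^t\omega=|y|^2-M^tM .
\]
It follows that $T_z=\lambda+\omega(y)+M(y)\colon E\to W$ satisfies $T_zT_z^t=\Pi_z$ and $T_z^tT_z=|z|^2$. Let $e_i$ be an orthonormal basis of $E$. If $\omega$ were a polynomial, the maps $I_iz=T_ze_i$ would be linear. They would be skew because $\Pi_zz=0$, and $\Pi$ would be Clifford. So $\omega$ has a pole along a complex hypersurface.

\textbf{The dimensions.}
At a generic point of this hypersurface, the leading coefficient of $\omega$ is a non-zero skew matrix. It has rank at least two, and $M$ annihilates it because $M\omega$ is a polynomial. Hence $\dim\mathscr I\ge d-1$. Stratify $\mathbb P(E\otimes\C)$ by the rank of $\nu_e$. Some stratum, of dimension $\delta$ and with rank $r$, must then satisfy $\delta\ge r$. As $\delta<k$, this stratum lies in the quadric $\ip ee=0$. Therefore
\[
k/2\le r\le\delta\le m-2 .
\]
So $2m+1\le d\le3m-4$, and $m\ge5$. By (T1), $8$ divides $d$ and $11\le d\le3\rho(d)-7$. Since $\rho(24)=8$ and $\rho(d)\le2\log_2d+2$, this forces $d=16$. Then $m=7$, $k=9$ and $r=\delta=5$. The quadric is irreducible of dimension $5$, so $\nu_e$ has rank $5$ at all its points.

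\textbf{The map $M$.}
Write $\nu_i=\nu_{e_i}$ and $U_i=\im\nu_i^t$. For $i\ne j$, the kernel of $\nu_i^t+\sqrt{-1}\,\nu_j^t$ has dimension $4$. So the real skew $9\times9$ matrix $\nu_i\nu_j^t$ has the eigenvalues $\pm\sqrt{-1}$ four times each, and $0$ once. Thus $\dim U_i\cap U_j=8$, and the orthogonal projections onto $U_i$ and $U_j$ commute. The $U_i$ are therefore spanned by $9$-element subsets of one orthonormal basis, and any two subsets share $8$ elements. Such subsets either lie in one $10$-element set or contain one $8$-element set. The first case contradicts \eqref{eq:nu} and (T2).

Hence $U_i=U\oplus\R u_i$, where $\dim U=8$ and $u_1,\dots,u_7$ is an orthonormal basis of $x^\perp\cap U^\perp$. Each of the unit vectors $\nu_iu_i$ and $\nu_ju_j$ spans the kernel of $\nu_i\nu_j^t=-\nu_j\nu_i^t$. After changing signs, $\nu_iu_i=f_0$ is independent of $i$. Each $\nu_i$ maps $U$ isometrically onto $F\cap f_0^\perp$.

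On $U$, the operators $\nu_1^t\nu_j$ with $j\ge2$ are six anticommuting complex structures, and their product is a seventh. Let $\iota\colon U\to F\cap f_0^\perp$ be this product followed by $\nu_1$. Then $\nu_e|_U=\iota G_e$, where $G_e$ is skew and $G_e^2=-|e|^2$. Write $y=u+\sum w_iu_i$ with $u\in U$, and put $w=\sum w_ie_i$. We have obtained
\[
M(y)e=\iota G_eu+\ip ewf_0,\qquad \omega^t\omega=|w|^2-w\otimes w .
\]

\textbf{The map $\omega$.}
It follows that $\omega w=0$ and $M\omega e=\iota G_{\omega e}u$. This vector is a quadratic polynomial in $(u,w)$ of length $|u||e\wedge w|$, so it is bilinear in $u$ and $w$. Thus $G_{\omega e}u=\tau(e,w)u$ for an alternating bilinear map $\tau$ with values in $\mathfrak{so}(U)$. Since $\ip{\tau(e,w)u}{G_eu}=\ip{\omega e}e|u|^2=0$, the operator $\tau(e,w)$ anticommutes with $G_e$, and likewise with $G_w$.

The operators $G_{e_i}$ and $G_{e_i}G_{e_j}$, $i<j$, form a basis of $\mathfrak{so}(U)$. So for orthonormal $e,w$ we get $\tau(e,w)=cG_eG_w+G_v$ with $v\perp e,w$. Then
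\[
1=-\tau(e,w)^2=c^2+|v|^2-2cG_eG_wG_v .
\]
The last product is traceless. Hence either $c=0$, or $c=\pm1$ and $v=0$. By continuity, $c$ does not depend on $(e,w)$. If $c=0$, then $\omega e=v$ is bilinear in $(e,w)$ and $\omega$ has no pole. So $\tau(e,w)=c(G_eG_w+\ip ew)$ for all $e,w$, with $c=\pm1$.

Let $v_1,\dots,v_8$ be an orthonormal basis of $U$, and define
\begin{align*}
S_0z&=\iota u-cw+c\lambda f_0,\\
S_jz&=-\iota(\lambda+cG_w)v_j+\textstyle\sum_i\ip{v_j}{G_{e_i}u}e_i+c\ip{v_j}uf_0,\qquad 1\le j\le8 .
\end{align*}
These vectors are pairwise orthogonal and have length $|z|$, because $u,G_{e_1}u,\dots,G_{e_7}u$ are eight orthogonal vectors of length $|u|$ in $U$. From $T_ze=\lambda e+\omega e+\iota G_eu+\ip ewf_0$ we get $\ip{T_ze}{S_0z}=0$ and
\[
\ip{T_ze}{S_jz}=c\,\ip{v_j}{(G_wG_e+G_eG_w+2\ip ew)u}=0 .
\]
So the nine vectors span $\ker\Pi_z$, and \eqref{eq:S} follows.
\end{proof}

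\begin{lemma}\label{lem:S}
Suppose \eqref{eq:S} holds with $d=16$, and let $\cS=\spn\{S_i\}$. If $O$ is orthogonal and $\Pi_zOz=0$ for all $z$, then either $O\in\cS$, or all $O^{-1}S_i$ are symmetric.
\end{lemma}

\begin{proof}
For a unit vector $v\in\R^9$, let $W_v$ be the fixed space of the orthogonal operator $O^{-1}\sum v_iS_i$. These spaces cover $\R^{16}$, and any two meet only in $0$. So for some $j$, the semialgebraic set $\Sigma_j=\{v:\dim W_v=j\}$ has dimension at least $16-j$. In particular $j\ge8$. If $j\ge9$, then $\Sigma_j$ is one point, so $j=16$ and $O\in\cS$. If $j=8$, then $\Sigma_j$ is Zariski dense in the sphere, so $\dim W_v\ge8$ for all $v$. Then $\R^{16}=W_v\oplus W_{-v}$, and $O^{-1}\sum v_iS_i$ is an orthogonal involution.
\end{proof}

\begin{proposition}\label{prop:four}
Every Osserman projector is Clifford, Cayley, or the complement of one of these.
\end{proposition}

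\begin{proof}
Passing to the complement if necessary, apply Proposition \ref{prop:oss}, and then Lemma \ref{lem:S} with $O=1$. If all $S_i$ are symmetric, then $\Pi$ is Cayley. Otherwise an orthogonal change of basis in $\cS$ gives $S_0=1$. The other $S_i$ are then skew, and $J_W-\Pi$ is Clifford.
\end{proof}

\section{Non-dissipative media with a double light cone}

We describe each medium by its Jacobi form \eqref{eq:J}, so its axion term is arbitrary. Operators on a subspace $W\subset V$ are extended by zero on $W^\perp$, and Jacobi forms on $W$ are evaluated at $P_W\xi$.

\begin{theorem}\label{thm:main}
Suppose $N$ is a manifold of dimension $n\ge4$, and that at some point the medium $\kappa$ is skewon-free and has a double light cone. Then the two metrics can be labelled and scaled so that $g$ has signature $(-+\cdots+)$ and a non-zero multiple of $\kappa$ belongs to one of the following classes.
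\begin{enumerate}
\item \textbf{Class I:} There are pairwise anticommuting skew operators $A_1,\dots,A_b$, signs $\eps_i$ and a number $\theta\ne0$ such that
\begin{gather*}
J=J_g+\sum_{i=1}^b\eps_i\,A_i\xi\otimes A_i\xi,\\
1-\eps_1A_1^2=\theta H,\qquad 1-\eps_iA_i^2=H\quad(i\ge2).
\end{gather*}
\item \textbf{Class II:} There are a spacelike subspace $W$, a Clifford or Cayley projector $\Pi$ on $W$, possibly zero, and a number $t$ such that
\[
J=J_g+(t-1)(J_W-\Pi),\qquad H=1+(t-1)P_W .
\]
Here $b=\dim W-1-\rank\Pi$.
\item \textbf{Class III:} There are a spacelike subspace $W$ of dimension $16$, a Cayley projector $\Pi$ on $W$ with generators $\Gamma_0,\dots,\Gamma_8$, a sign $\eps$, and an operator $D=\lambda P_W+\mu\Gamma_0$ with $\lambda^2\ne\mu^2$, such that
\[
J=J_g+\eps D\Pi D,\qquad H=1+\eps D^2 .
\]
Here $b=7$.
\end{enumerate}
Conversely, suppose $J$ and $H$ are given by one of these formulas, and $h=\ip{H\cdot}\cdot$ is a Lorentz metric not proportional to $g$. Then $\cG=Cq^{n-2-b}p^b$ with $C\neq0$. So the medium has a double light cone exactly when $1\le b\le n-3$.
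\end{theorem}

\begin{proof}
We begin with the converse. Put $X=J-J_g$ and let $\xi$ be generic. In Class I, the vectors $A_i\xi$ are pairwise orthogonal eigenvectors of $X$, with eigenvalues $\theta p-q$ for $i=1$ and $p-q$ for $i\ge2$. In Classes II and III, $X$ is a Jacobi form of rank $b$ with $X^2=(p-q)X$. For Class III this uses $\Pi_\xi\Gamma_0\xi=0$: substituting $D\xi$ in $\Pi_z^2=|z|^2\Pi_z$ and applying Lemma \ref{lem:sep} gives $\Pi D^2\Pi=\ip{D^2\xi}\xi\Pi$. In each class, $\det(J|_{\xi^\perp})$ is therefore a non-zero multiple of $q^{n-1-b}p^b$. It is also a non-zero multiple of $q\cG$, and the converse follows.

For the classification, give both metrics the signature $(-+\cdots+)$, and take $X$ and $Y$ from Proposition \ref{prop:reduce}. We may multiply $H$ and $Y$ by a common non-zero constant. A self-adjoint operator on a Lorentzian space is of one of three kinds \cite[Chapter 9]{ON}. It has one pair of simple non-real eigenvalues, or it has real spectrum and exactly one non-trivial Jordan block, of size $2$ or $3$, or it has an orthonormal eigenbasis.

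\medskip
\textbf{Case 1: $H$ is not diagonalisable over $\R$.}
Then $\C[H]$ contains $f=\ell\otimes\ell$, where $H\ell=t\ell$ and either $t$ is non-real or $\ell$ is the real null eigenvector of the Jordan block. Lemma \ref{lem:sep} gives $X\ell=0$, and then \eqref{eq:key} gives $Y=tX$. Since $X\ne0$ and $Y$ are real, $t$ is real. Scale $H$ so that $t=1$.

Let $P_0$ be the projection onto the generalised eigenspace $V_0\ni\ell$. By \eqref{eq:key},
\[
X^2=(p-q)X,\qquad XP_0X=\ip{(H-1)P_0\xi}\xi X .
\]
The form $XP_0X$ is positive semidefinite, since $P_0X$ takes values in $\ell^\perp$. If the block has size $3$, then $\ip{(H-1)P_0\xi}\xi$ is a product of two independent real linear forms. By the change of sign, $X$ vanishes on both hyperplanes. So $X$ is this product times a constant matrix, and $X\xi=0$ gives the contradiction $X=0$.

The block therefore has size $2$, and we may write $(H-1)P_0=\eps\,\ell\otimes\ell$ with $\eps=\pm1$. Let $e_i$ be an orthonormal basis of a complement of $\R\ell$ in $V_0\cap\ell^\perp$. Then
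\[
\eps\ip\ell\xi^2X=\sum_iXe_i\otimes Xe_i .
\]
So $Xe_i=\ip\ell\xi A_i\xi$ with $A_i$ linear, and $X=\eps\sum A_i\xi\otimes A_i\xi$. Each $A_i$ is skew because $X\xi=0$.

For $e\in\spn\{e_i\}$, the quadratic form $\eps\ip{X_\xi e}e$ is non-negative and divisible by $\ip\ell\xi$. It is thus a multiple of $\ip\ell\xi^2$. We may then choose the $e_i$ so that $\ip{Xe_i}{e_j}=\eps c_i\delta_{ij}\ip\ell\xi^2$ with constants $c_i$. Now $X^2=(p-q)X$ gives
\[
\ip{A_i\xi}{A_j\xi}=\eps c_i\delta_{ij}(p-q),\qquad XA_i\xi=(p-q)A_i\xi .
\]
Hence $A_i=0$ or $c_i=1$. After discarding the zero operators, the medium is in Class I with $\theta=1$.

\medskip
\textbf{Case 2: $H$ is diagonalisable over $\R$.}
Let $V_0,\dots,V_s$ be the eigenspaces, where $s\ge1$ and $W=V_1\oplus\dots\oplus V_s$ is spacelike. Let $P_w$ be the projections and $t_w$ the eigenvalues, scaled so that $t_0=1$. Put $q_w=\ip{P_w\xi}\xi$ and $n_0=\dim V_0$. If $s=1$ we write $t=t_1$.

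\emph{Step 1: an operator with constant spectrum.}
Let $\xi$ vary in a product of open subsets of the $V_w$ on which $\xi$ is timelike, $p$ and all $q_w$ are non-zero, and $\rank X$ is constant. On the Euclidean space $\xi^\perp$ we have $(q+X)(p-Y)=pq$. So $\im Y=\im X$, and $X=\Theta Y$, where $\Theta=(q+X)/p$ is an invertible symmetric operator on $\im X$. By \eqref{eq:key},
\begin{equation}\label{eq:Theta}
XP_w=q_w(t_w\Theta-1)\quad\text{on }\im X .
\end{equation}
By Lemma \ref{lem:sep}, $\tr\,(XP_w)^k=\tr\,(X_{P_w\xi})^k$ for $k\ge1$. So the characteristic polynomial of $\Theta$ depends only on $P_w\xi$. This holds for $w=0$ and for $w=1$, so the polynomial is constant.

\emph{Step 2: $P_0XP_0=\gamma J_{V_0}$ for a constant $\gamma$.}
This is automatic for $n_0\le2$, and we put $\gamma=0$ if $n_0=1$. For $n_0\ge3$ we use the known argument for Lorentzian Osserman tensors \cite{BBG,GKV}. By Step 1, $\tr X_x^2$ is a constant multiple of $\ip xx^2$ for $x\in V_0$. If $x$ is null, then $X_x$ induces on the Euclidean space $(V_0\cap x^\perp)/\R x$ a symmetric operator whose square is traceless. Hence $X_y(x,x)=X_x(y,y)=0$ for all $y\in V_0\cap x^\perp$.

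For spacelike $y\in V_0$, the form $X_y$ thus vanishes on the null cone of $V_0\cap y^\perp$. So $X_y=c(y)(P_0-y\otimes y/\ip yy)$. Taking traces shows that $c$ is a quadratic form. As $X_y$ is a polynomial, $\ip yy$ divides $c$.

\emph{Step 3: splitting $X$.}
By \eqref{eq:Theta} with $w=0$, the only possible eigenvalues of $\Theta$ are $1$ and $\theta=1+\gamma$. If $\gamma=0$, put $X'=X$ and $X''=0$. Otherwise $\theta$ does occur, so $\theta\neq0$, and we define Jacobi forms $X',X''$ by $X=X'+X''$ and $Y=X'+X''/\theta$. These are the parts of $X$ in the two eigenspaces of $\Theta$. Lemma \ref{lem:sep} applies to both, and \eqref{eq:Theta} gives the polynomial identities
\begin{equation}\label{eq:split}
\begin{gathered}
X'P_wX'=(t_w-1)q_wX',\qquad X'P_wX''=0,\\
X''P_wX''=(\theta t_w-1)q_wX''.
\end{gathered}
\end{equation}

Since $X'P_0X'=0$, each vector $P_0X'u$ has square zero. It is also orthogonal to the timelike vector $P_0\xi$. So $P_0X'=0$, and $X'$ is a Jacobi form on $W$. For $w\ge1$, the form $X'P_wX'$ is positive semidefinite. Hence, if $X'\ne0$, the numbers $t_w-1$ with $w\ge1$ have a common sign $\eps$. Put $D=\sum_{w\ge1}|t_w-1|^{1/2}P_w$, and define $\Pi$ on $W$ by $X'=\eps D\Pi D$. If $X'=0$, put $\Pi=0$. Then
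\begin{equation}\label{eq:Pi}
\Pi P_w\xi=0,\qquad \Pi P_w\Pi=q_w\Pi\qquad(w\ge1).
\end{equation}
Summing over $w$ shows that $\Pi$ is an Osserman projector.

\emph{Step 4: the form $X''$.} We claim that one of the following holds.
\begin{enumerate}
\item[(a)] $X''=0$.
\item[(b)] $s=1$, $n_0\ge2$ and $X''=(t^{-1}-1)J_{V_0}$.
\item[(c)] $n_0=2$ and $X''=\delta A\xi\otimes A\xi$ with $\delta=\pm1$. Here $A$ is skew, commutes with $H$, is non-zero on $W$, and satisfies $1-\delta A^2=\theta H$ and $\Pi P_wA\xi=0$.
\end{enumerate}
Suppose $\gamma\ne0$. If $\theta t_w=1$ for all $w\ge1$, then $s=1$, and \eqref{eq:split} gives $P_1X''=0$. This is (b). Otherwise choose $w\ge1$ with $\theta t_w\ne1$. The form
\[
P_0X''P_wX''P_0=(\theta t_w-1)q_w\gamma J_{V_0}
\]
is positive semidefinite for all $\xi$. For $n_0\ge3$, the form $J_{V_0}$ takes both signs. So $n_0=2$.

Let $B$ be a skew operator on $V_0$ with $B^2=P_0$. As $P_0X''u\perp P_0\xi$, we have $P_0X''u=\ip{A_0\xi}uB\xi$ for a linear map $A_0$. Then \eqref{eq:split} with $w=0$ gives $\gamma X''=-A_0\xi\otimes A_0\xi$. After rescaling, $X''=\delta A\xi\otimes A\xi$. Since $\ip{A\xi}{P_w\xi}=0$ for all $w$, the operator $A$ is skew and commutes with each $P_w$. The rest of (c) follows from \eqref{eq:split}.

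\emph{Step 5: $\Pi$ is Clifford, and (a) or (c) holds.}
By \eqref{eq:Pi}, the generators $I_i$ of $\Pi$ commute with each $P_w$. The operators $DI_i$ are thus skew and anticommuting, and $1-\eps(DI_i)^2=H$. In (c) they also anticommute with $A$, because $\Pi DA\xi=0$. The medium is in Class I.

\emph{Step 6: $s\ge2$ and $\Pi$ is not Clifford.}
By \eqref{eq:Pi}, $P_w$ maps $\im\Pi$ injectively into $V_w\cap\xi^\perp$ for each $w\ge1$. So $2\rank\Pi\le\dim W-2$, and Proposition \ref{prop:oss} applies. Hence $\rank\Pi=7$, $s=2$, $\dim V_1=\dim V_2=8$, and both injections are onto. In (c), the vector $P_wA\xi$ would lie in $V_w\cap\xi^\perp$ and be orthogonal to it, so $A$ would vanish on $W$. Thus (a) holds.

Apply Lemma \ref{lem:S} to $1$ and to $\sigma=P_1-P_2$. They do not both lie in $\cS$, since $\ip{\sigma z}z$ is not a multiple of $|z|^2$. Nor can all $S_i$ and all $\sigma S_i$ be symmetric, since $\sigma$ would then commute with a set of generators of $\operatorname{End}W$. So either $\sigma\in\cS$ and the operators $\Gamma_i=S_i$ are symmetric, or $1\in\cS$ and the operators $\Gamma_i=\sigma S_i$ are symmetric. In both cases we may take $\Gamma_0=\sigma$, and $\Pi$ or $\sigma\Pi\sigma$ is the Cayley projector of the $\Gamma_i$. Both $D$ and $D\sigma$ lie in $\spn\{P_W,\sigma\}$, so the medium is in Class III.

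\emph{Step 7: $s=1$.}
Now $X'=(t-1)\Pi$. In (a), Proposition \ref{prop:four} puts the medium in Class I, II or III. For (b) and (c) we exchange the metrics. There $n_0\ge2$, so the Lorentz metric $\operatorname{sgn}(t)h$ has signature $(-+\cdots+)$, and $W$ is spacelike for it. As bilinear forms,
\[
tJ_g=J_h+(t-1)J_{V_0}+t(1-t)J_W .
\]
This is checked separately on $\Lambda^2V_0$, $V_0\wedge W$ and $\Lambda^2W$. Consequently
\begin{equation}\label{eq:swap}
tJ=J_h+t(1-t)(J_W-\Pi)+(t-1)J_{V_0}+tX'' .
\end{equation}
In (b), the last two terms cancel. The bilinear form $t^2(J_W-\Pi)$ is an Osserman projector for the metric $|t|g$ on $W$. So $tJ$ has the form treated in (a), with $\operatorname{sgn}(t)h$ and $t^{-1}$ in place of $g$ and $t$.

It remains to treat (c) when $\Pi$ is not Clifford. Here $A=\alpha B+\beta I$, where $I$ is an orthogonal complex structure on $W$, $\delta\alpha^2=1-\theta$ and $\delta\beta^2=\theta t-1\neq0$. Since $\Pi I\xi=0$, the form $\widetilde\Pi=J_W-\Pi-I\xi\otimes I\xi$ is an Osserman projector.

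We claim that $\widetilde\Pi$ is Clifford. Suppose not. The ranks of $\Pi$ and $\widetilde\Pi$ add up to $\dim W-2$. Proposition \ref{prop:oss}, applied to the smaller one, shows that $\dim W=16$ and both ranks are $7$. So $\Pi$ satisfies \eqref{eq:S}, and we apply Lemma \ref{lem:S} to $1$ and $I$.
\begin{itemize}
\item If $1\in\cS$, then $I\in\cS$, because $I^{-1}$ is not symmetric. Taking $S_0=1$ and $S_1=I$ gives $\widetilde\Pi=\sum_{i\ge2}S_i\xi\otimes S_i\xi$, which is Clifford.
\item If $1\notin\cS$, then the $S_i$ are symmetric. So $I\notin\cS$, and the $I^{-1}S_i$ are symmetric too. Then $I$ anticommutes with all nine $S_i$, although $S_0\cdots S_8=\pm1$.
\end{itemize}
Both cases are contradictions, and the claim follows.

Write $\widetilde\Pi=\sum_j I_j\xi\otimes I_j\xi$. The $I_j$ anticommute with $I$, since $\widetilde\Pi I\xi=0$. Put $\widetilde A=\beta B-\alpha I$. Using $J_{V_0}=-B\xi\otimes B\xi$, equation \eqref{eq:swap} becomes
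\[
tJ(u,u)=J_h(u,u)-\delta\,h(\widetilde A\xi,u)^2+(t^{-1}-1)\sum_jh(I_j\xi,u)^2 .
\]
The operators $\widetilde A$ and $I_j$ are skew for $h$ and anticommute pairwise. Moreover,
\[
1+\delta\widetilde A^2=\theta tH^{-1},\qquad 1-(t^{-1}-1)I_j^2=H^{-1}.
\]
So the medium is in Class I with the two metrics exchanged.
\end{proof}

We close with some comments on the three classes and on the hypothesis.

\textbf{Class I.}
The proof also describes the operators $A_i$. They commute with $H$, and on each spacelike eigenspace they are multiples of anticommuting complex structures. On the remaining generalised eigenspace $V_0$ there are three possibilities. They all vanish, or they generate null rotations $\ell\wedge e_i$ with orthonormal $e_i$, or $\dim V_0=2$, $A_1$ generates a boost and the others vanish.

For $n=4$ we have $b=1$, and a projector of rank one is Clifford. So only Class I is needed, and $\kappa$ is a combination of $\ast_g$, the square of one bivector, and the identity. This is the formula that \cite{D2} derives from the three metaclasses of \cite{D1}.

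\textbf{Class II.}
Taking $\Pi=0$, $\dim W=b+1$ and $0<t\ne1$ shows that every pair of multiplicities $(a,b)$ occurs. For $n=6$ and $\dim W=3$, this medium is not in Class I for either metric. Indeed, $A_1$ would be skew with scalar square on each of the two $3$-dimensional eigenspaces. Then $A_1^2=0$, and $H$ would be scalar.

\textbf{Class III.}
Let $n\ge17$, $\eps=1$ and $\lambda\mu\ne0$. Then $H$ has three eigenvalues, so the medium is not in Class II. The operator $L$ in \eqref{eq:L} can be taken to be $H\notin\spn\{1,H^{-1}\}$, so the medium is not in Class I for $h$. If it were in Class I for $g$, then $R=D^{-1}A_1$ would be a non-zero operator on $W$ with $Rz\in\im\Pi_z$. This gives $R^t=-\Gamma_iR\Gamma_i$ for all $i$. Then $R$ commutes with all products $\Gamma_i\Gamma_j$, so it is scalar, and hence zero. Thus Classes II and III are both needed.

\textbf{Media with a skewon part.}
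Start from Class II with $\Pi=0$ and $2\le\dim W\le n-2$. Add to $\chi(F,F')$ any bilinear pairing of the $\Lambda^2W^\perp$-component of $F$ with the $\Lambda^2W$-component of $F'$. For generic $\xi$, the space $\xi^\perp$ is the orthogonal sum of $W^\perp\cap\xi^\perp$, $W\cap\xi^\perp$ and a line. The original $J_\xi$ is block diagonal in this splitting, and the new term fills just one off-diagonal block. So $\cG$ does not change. Without the skewon-free assumption, a medium with a double light cone can therefore contain an arbitrary tensor with $\binom{a+1}2\binom{b+1}2$ components, and Theorem \ref{thm:main} fails.

\end{document}
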